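\documentclass[reqno]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks]{hyperref}

\newtheorem{nthm}{Theorem}[section]
\newtheorem{nlemma}[nthm]{Lemma}
\theoremstyle{definition}
\newtheorem{ndefn}[nthm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\cma}{c_{\mathrm{M}}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
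\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\rk}{rk}

\title{Universality of tautological integrals by d\'evissage along diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rennemo's theorem that tautological integrals over geometric subsets of Hilbert schemes of points are universal polynomials in Chern numbers. It covers every dimension, both fundamental and Chern--Schwartz--MacPherson classes, and the bound on the degree.

Riemann--Roch turns the integrals into Euler characteristics of sheaves on powers of the variety which are invariant under local changes of coordinates. An induction over the diagonals reduces these to Euler characteristics of tensor bundles.
\end{abstract}

\section{Results}
Let $E$ be an algebraic vector bundle of rank $r$ on a connected, smooth, complex projective variety $X$ of dimension $d$. The Hilbert scheme $X^{[n]}$ of subschemes of length $n$ carries the tautological bundle $E^{[n]}$, whose fibre at $Z$ is $H^0(E|_Z)$. The \emph{Chern numbers} of $(X,E)$ are the integrals over $X$ of the monomials of weight $d$ in the Chern classes of $T_X$ and $E$.

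Write $\Hilb^n_0(\CC^d)$ for the set of length $n$ subschemes of $\CC^d$ supported at the origin. Suppose that $n = n_1 + \cdots + n_k$, and that $Q_j \subseteq \Hilb_0^{n_j}(\CC^d)$ are constructible sets, closed under isomorphism of abstract $\CC$-schemes. Let $P(Q_1,\ldots,Q_k) \subseteq X^{[n]}$ consist of the subschemes $Z_1 \sqcup \cdots \sqcup Z_k$ with $Z_j$ isomorphic to a member of $Q_j$. A finite Boolean combination $P$ of such sets is called \emph{geometric}, and its \emph{type} is the set of isomorphism classes of its members.

We reprove the following two theorems of \cite{Ren17}.

\begin{nthm}[Rennemo]
\label{mainthm}
Let $F$ be a rational polynomial in the Chern classes of $E^{[n]}$, let $P \subseteq X^{[n]}$ be geometric, and let $N$ be one of the numbers
\begin{enumerate}
\item[(i)] $\deg (F \cap [P])$, where $P$ is assumed closed;
\item[(ii)] $\deg (F \cap \csm(P))$.
\end{enumerate}
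Then $N$ is the value at the Chern numbers of $(X,E)$ of a rational polynomial $G$ which is determined by $d$, $r$, $F$ and the type of $P$. If no member of $P$ has more than $m$ points in its support, one can take $\deg G \le m$.
\end{nthm}

For $d \le 2$ the Hilbert scheme is smooth of dimension $nd$ \cite{Fog68}.

\begin{nthm}[Rennemo]
\label{surfacethm}
For $d \le 2$, Theorem \ref{mainthm} remains true if $F$ also involves the Chern classes of $T_{X^{[n]}}$.
\end{nthm}

Section \ref{outline} explains the idea. Section \ref{section:proof} deduces both theorems from one lemma on Euler characteristics, which is proved in Section \ref{section:lemmaproof}.

Rennemo's proof is the only one of the full statement that we know. It extends a method of J.~Li \cite{Li06}, also used in \cite{Ber23}. The Hilbert scheme is compared with products of smaller Hilbert schemes, one for each partition of $\{1,\ldots,n\}$, and an alternating sum of the resulting classes is concentrated near the small diagonal. This sum is moved to the relative Hilbert scheme of the tangent bundle, by means of a non-holomorphic exponential map and compatible choices of neighbourhoods, bundle embeddings and singular cochains. It is then evaluated through a classifying map.

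None of these steps occurs below, and we need no structure theory for geometric subsets. Their place is taken by the Artin--Rees lemma, Serre vanishing and Riemann--Roch. As in \cite{Ren17}, no formula for $G$ results.

Special cases and variants have other proofs. For the whole Hilbert scheme there is the recursion of Ellingsrud, G\"ottsche and Lehn on surfaces \cite{EGL01}, and Nesterov's wall-crossing for virtual classes when $d \le 3$ \cite{Nes25}. Degenerations and algebraic cobordism are used by Li and Tzeng \cite{LT14,Tze17} and Ohmoto \cite{Ohm24} for loci defined by singularity types, and by Hu \cite{Hu21} for Euler characteristics on the whole of $X^{[n]}$.

Several of our ingredients are borrowed. We order the points of the support as in \cite{Li06,Ren17}, and we follow \cite{Ren17} in using the local nature of the Euler obstruction to pass to Nash blow ups. The map to a Grassmannian is a relative form of Grothendieck's embedding \cite{Gro61}. Recognising an invariant subbundle from one fibre is standard for natural bundles \cite{KMS93}. The closest precedent for our induction is Okounkov's lemma on factorisable sheaves (\cite[Lemma 5.3.4]{Oko15}, see also \cite{Ren25}), which also works down through the diagonals in K-theory. Our induction uses invariance under changes of coordinates in place of factorisation, and this identifies the pieces as tensor bundles.

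\subsection{Conventions}
We assume $d,n \ge 1$, as the other cases are trivial. Homology has rational coefficients. Algebraic subsets are reduced, and the class of a reducible one is the sum of the classes of its components. Sheaves and subsheaves are algebraic and coherent. From Section \ref{section:preliminaries} on, $X$ has pure dimension $d$ but may be disconnected.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{The tautological bundle}
Put $L = \det \cO^{[n]}$. Its sheaf of $1$-jets $\cP^1(L)$ on $X^{[n]}$ has fibre $L/\fm_Z^2L$ at $Z$, and sits in an exact sequence
\begin{equation}
\label{eq:jets}
0 \to \Omega_{X^{[n]}} \otimes L \to \cP^1(L) \to L \to 0.
\end{equation}
Let $U \subseteq X$ be open and affine, and let $Z \in U^{[n]}$ have ideal $I_Z \subset \cO(U)$. Each $f \in \cO(U)$ gives a section $f^{[n]}$ of $\cO^{[n]}$ over $U^{[n]}$. The Zariski tangent space at $Z$ is $\Hom_{\cO(U)}(I_Z,\cO_Z)$. If $f \in I_Z$, then $f^{[n]}$ vanishes at $Z$, and its derivative along a tangent vector $\theta$ is $\theta(f)$.

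\begin{nlemma}
\label{lemma:plucker}
The $1$-jets at $Z$ of the sections $f_1^{[n]} \wedge \cdots \wedge f_n^{[n]}$ depend only on the $f_j$ modulo $I_Z^2$, and they span $L/\fm_Z^2L$.
\end{nlemma}
\begin{proof}
Every $\theta$ kills $I_Z^2$, which gives the first claim. If the $f_j$ restrict to a basis of $\cO_Z$, the section is nonzero at $Z$. Given $\theta \ne 0$, choose $f_1 \in I_Z$ with $\theta(f_1) \ne 0$, and then $f_2,\ldots,f_n$ so that $\theta(f_1),f_2,\ldots,f_n$ is a basis of $\cO_Z$. This section vanishes at $Z$ and has nonzero derivative along $\theta$. So the span surjects onto $L/\fm_ZL$ and contains $\fm_ZL/\fm_Z^2L$.
\end{proof}

\subsection{Chern classes}
\subsubsection{Chern--Schwartz--MacPherson class}
Let $Y$ be a closed subset of pure dimension $e$ in a projective scheme. Its Nash blow up $\wt Y$ is the closure of its smooth locus in the Grassmannian of rank $e$ quotients of $\Omega_Y$. The dual of the universal quotient is the Nash bundle $\Theta$, and the Chern--Mather class $\cma(Y)$ is the pushforward of $c(\Theta) \cap [\wt Y]$.

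The local Euler obstruction $\Eu_Y$ is an integer valued constructible function. It is $0$ outside $Y$ and $1$ on the smooth locus, and its value at $y$ depends only on the analytic germ $(Y,y)$. The homomorphism $\csm$ from constructible functions to homology is defined by $\csm(\Eu_Y) = \cma(Y)$, and $\csm(P)$ means $\csm(1_P)$. See \cite{Mac74} and \cite[Ex.~19.1.7]{Ful98}.

\subsubsection{Riemann--Roch}
For $Y$ as above there is a homology class $\Td(Y)$, equal to $[Y]$ plus terms of lower dimension, such that
\begin{equation}
\label{eq:RR}
\chi(Y,\xi) = \deg(\ch(\xi) \cap \Td(Y))
\end{equation}
for every virtual vector bundle $\xi$ on $Y$ \cite[Thm.~18.3, Cor.~18.3.1]{Ful98}. For smooth $Y$ this is Hirzebruch's formula.

\subsection{Local symmetries}
\begin{ndefn}
A \emph{local symmetry} of $(X,E)$ is a biholomorphism $U \to U'$ between Euclidean open subsets of $X$, not necessarily connected, together with a holomorphic isomorphism $E|_U \to E|_{U'}$ covering it.
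\end{ndefn}

A local symmetry induces analytic isomorphisms $U^l \to U'^{\,l}$ and $U^{[n]} \to U'^{[n]}$, and the second lifts to the tautological bundles. Indeed, the open subspace $U^{[n]} \subseteq X^{[n]}$, with its universal family, is the Douady space of the manifold $U$ \cite{Dou66}. We call a subset, closed subscheme or function \emph{invariant} if all these isomorphisms preserve it. The closure of an invariant constructible set is invariant, because its Zariski and Euclidean closures agree.

Geometric subsets are clearly invariant. They are constructible by Chevalley's theorem, since \'etale coordinates on an open set $U$ parametrise the subschemes of length $n_j$ supported at one point of $U$ by $U \times \Hilb_0^{n_j}(\CC^d)$.

A sheaf on $X^l$ is \emph{equivariant} if each $U^l \to U'^{\,l}$ comes with a lift to an isomorphism of its analytification. A subsheaf is \emph{invariant} if the lifts preserve it. We use the same words on schemes over $X^l$ to which the local symmetries lift. Analytification is exact and commutes with proper direct images \cite[Exp.~XII]{SGA1}. Hence kernels and images of equivariant maps are invariant, as are supports, and proper direct images along equivariant morphisms preserve equivariance.

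A \emph{frame} at $x \in X$ is a basis of $T_xX$ together with a basis of $E_x$. Charts and trivialisations on small disjoint balls, adapted to given frames, show the following.
\begin{itemize}
\item[$(*)$] Any $j$ distinct points of $X$ with frames can be carried to any other $j$ distinct points with frames by a local symmetry.
\end{itemize}
A \emph{diagonal} of $X^l$ is a subset defined by a possibly empty collection of equations $x_a = x_b$. It is canonically a power $X^j$ with $j \ge 1$. By $(*)$, every invariant closed subset of $X^l$ is a union of diagonals.

\subsection{Tensor bundles and jet sheaves}
The choices of a frame at each of $x_1,\ldots,x_l$ form a principal $(\GL_d \times \GL_r)^l$-bundle over $X^l$.

\begin{ndefn}
A \emph{tensor bundle} on $X^l$ is the vector bundle associated with a finite dimensional algebraic representation of $(\GL_d \times \GL_r)^l$.
\end{ndefn}

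Tensor bundles are equivariant. The restriction of a tensor bundle to a diagonal $X^j$ is a tensor bundle on $X^j$, and so is the conormal bundle of the diagonal.

\begin{ndefn}
Let $p : X^l \to X^k$ be the projection to the first $k$ factors, and let $W$ be a tensor bundle on $X^l$. Let $D \subseteq X^l$ be an invariant closed subscheme whose points satisfy $\{x_1,\ldots,x_l\} = \{x_1,\ldots,x_k\}$. We call $p_*(W|_D)$ a \emph{jet sheaf} on $X^k$.
\end{ndefn}

Here $D$ is finite over $X^k$ and $D \cap p^{-1}(U^k) \subseteq U^l$, so a jet sheaf is equivariant. It need not be locally free. A tensor product of two jet sheaves on $X^k$ is again a jet sheaf: as finite maps are affine, it is the direct image of $W \otimes W'$ from $D \times_{X^k} D' \subseteq X^{l+l'-k}$.

\section{Outline of proof}
\label{outline}
Consider first $P = X^{[2]}$. Ordering the two points gives the blow up $\pi : T \to X^2$ of the diagonal $\Delta$, and $\pi_*L^t = I_\Delta^t$. Filtering $\cO/I_\Delta^t$ by powers of $I_\Delta$, we find for large $t$ that
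\[
\chi(T,L^t) = \chi(X,\cO_X)^2 - \sum_{b<t} \chi(X,\Sym^b\Omega_X).
\]
The right side is a quadratic polynomial in Chern numbers. The left side is a polynomial in $t$, whose coefficient of $t^{2d}$ determines the integral of $c_1(L)^{2d}$.

In general, ordering the support gives a space over some $X^k$ on which all the relevant bundles are quotients of jet sheaves. After a large twist, their direct images on $X^k$ are quotients of jet sheaves by invariant subsheaves.

Two facts control the Euler characteristics of these. A jet sheaf is built from subquotients of tensor bundles on diagonals, and an invariant subsheaf of a tensor bundle agrees with a tensor bundle away from the smaller diagonals. Applying them in turn gives an induction on the dimension of the support.

\section{Proof of main theorem}
\label{section:proof}
We treat Theorems \ref{mainthm} and \ref{surfacethm} together. Fix $d$, $r$, $n$, $F$, the type of $P$ and the bound $m$; the value $m = n$ is always allowed. In case (i) we prove the statement for $[\ol P]$, without assuming that $P$ is closed.

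\subsection{Reduction to finitely many pairs}
Rational polynomials of degree at most $m$ in the Chern numbers form a finite dimensional vector space. Each pair $(X,E)$ imposes one affine linear equation on the unknown $G$ in this space. Such a system is solvable if every finite subsystem is. It therefore suffices to find a $G$ which works for finitely many given pairs $(X_1,E_1),\ldots,(X_s,E_s)$.

From now on $(X,E)$ is the disjoint union of these pairs, and $P \subseteq X^{[n]}$ is the geometric subset of the given type. Note that local symmetries can move points from one $X_i$ to another.

We regard degrees and Euler characteristics as vectors in $\QQ^s$. For a class or sheaf on a scheme over $X^{[n]}$ or $X^k$, the $i$-th entry is computed on the part over $X_i^{[n]}$ or $X_i^k$ respectively.

\begin{ndefn}
Let $\cU_k \subseteq \QQ^s$ be the linear subspace of vectors obtained by evaluating a rational polynomial of degree at most $k$ at the Chern numbers of $(X_1,E_1),\ldots,(X_s,E_s)$.
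\end{ndefn}

We must show that $N \in \cU_m$.

\subsection{Reduction to strata}
The \emph{multiplicities} of $Z \in X^{[n]}$ are the lengths of its connected components. They form a partition of $n$.

\begin{ndefn}
A \emph{stratum} is an invariant, smooth, locally closed subset of $X^{[n]}$ of pure dimension, all of whose points have the same multiplicities.
\end{ndefn}

\begin{nlemma}
\label{lemma:strata}
Let $f$ be an invariant constructible function on $X^{[n]}$, and let $C$ be the closure of $\{f \ne 0\}$. Then $[C]$ is a sum of classes $[\ol S]$, and $f$ is a linear combination of functions $\Eu_{\ol S}$, for strata $S \subseteq C$.
\end{nlemma}
\begin{proof}
Partition the smooth locus of $C$ into finitely many invariant constructible sets, according to the local dimension of $C$, the multiplicities and the value of $f$. Their interiors $S$ in $C$ are disjoint strata with dense union, so $[C] = \sum [\ol S]$. The function $f - \sum f(S)\Eu_{\ol S}$ is invariant and constructible. It vanishes outside $C \setminus \bigcup S$, so induction on $\dim C$ finishes the proof.
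\end{proof}

Apply this to $f = 1_P$. Having at most $m$ points of support is a closed condition, so it holds on $\ol P$. We are reduced to showing, for a stratum $S$ with multiplicities $n_1,\ldots,n_k$, that the two vectors
\begin{equation}
\label{eq:goal}
\deg(F \cap [\ol S]), \qquad \deg(F \cap \cma(\ol S))
\end{equation}
lie in $\cU_k$.

\subsection{Reduction to Grassmannians of jet sheaves}
For a sheaf $J$ on $X^k$, let $\Gr(J,v) \to X^k$ be the projective scheme of its locally free quotients of rank $v$ \cite[\S\S 9.7--9.8]{EGA}. Given jet sheaves $J_1,\ldots,J_q$ and ranks $v_1,\ldots,v_q$, put
\[
\GG = \Gr(J_1,v_1) \times_{X^k} \cdots \times_{X^k} \Gr(J_q,v_q).
\]
Local symmetries act on $\GG$ and on its universal quotients. We write $\pi$ for the projection of any $X^k$-scheme to $X^k$.

\begin{nlemma}
\label{lemma:grass}
Each vector in \eqref{eq:goal} equals $\deg(F' \cap [Y])$, where $Y$ is an invariant closed subset of pure dimension in some $\GG$, and $F'$ is a rational polynomial in the Chern classes of the universal quotients.
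\end{nlemma}
\begin{proof}
Let $\wt S$ be the Nash blow up of $\ol S$; it contains $S$ as a dense open subset. Let $T \subseteq \wt S \times X^k$ be the closure of
\[
T^\circ = \{(Z,x) \in S \times X^k \mid \text{the cycle of $Z$ is } n_1x_1 + \cdots + n_kx_k\}.
\]
By continuity of the Hilbert--Chow map, the equality of cycles holds on all of $T$. The map $T^\circ \to S$ is a covering, whose degree $a$ is the number of permutations fixing $(n_1,\ldots,n_k)$. So $T$ has pure dimension and $[T]$ pushes forward to $a[\wt S]$. The vectors \eqref{eq:goal} are therefore
\begin{equation}
\label{eq:onT}
\tfrac1a \deg(F \cap [T]), \qquad \tfrac1a \deg(F\,c(\Theta) \cap [T]),
\end{equation}
where pullbacks to $T$ are understood.

On $T$, put $V_1 = \cO^{[n]}$ and $V_2 = E^{[n]}$. Let $V_3$ be the quotient of $\cP^1(L)$ obtained by pushing out \eqref{eq:jets} along the surjection $\Omega_{X^{[n]}} \to \Theta^\vee$. It is an extension of $L$ by $\Theta^\vee \otimes L$, so it is locally free and $c(\Theta) = c(V_3^\vee \otimes L)$. If $d \le 2$, also put $V_4 = \cP^1(L)$, so that $c(T_{X^{[n]}}) = c(V_4^\vee \otimes L)$; if $d > 2$, omit the index $4$. Since $L = \det V_1$, both integrands in \eqref{eq:onT} are polynomials in the Chern classes of the $V_j$.

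Let $I_j$ be the ideal of the diagonal $x_j = x_{k+1}$ in $X^{k+1}$, and let $D$ be defined by $(I_1 \cdots I_k)^{2n}$. With $E$ pulled back from the last factor, consider the jet sheaves
\[
J_1 = p_*\cO_D, \qquad J_2 = p_*(E|_D), \qquad J_3 = J_4 = J_1^{\otimes n}.
\]
We construct surjections $\pi^*J_j \to V_j$. The sets $U^k$, with $U \subseteq X$ open and affine, cover $X^k$. Over $U^k$, the sheaves $J_1$ and $J_2$ are generated by $\cO(U)$ and $E(U)$. Their fibres at $x$ are $\cO(U)/\fa_x$ and $E(U)/\fa_xE(U)$, where $\fa_x = (\fm_{x_1} \cdots \fm_{x_k})^{2n}$. Map these generators to the sections of $V_1$ and $V_2$ that they induce. Map a generator $f_1 \otimes \cdots \otimes f_n$ of $J_1^{\otimes n}$ to the image in $V_3$ or $V_4$ of the $1$-jet of $f_1^{[n]} \wedge \cdots \wedge f_n^{[n]}$.

At a point of $T$ over $(Z,x)$, the scheme $Z$ has length $n$ and support $\{x_1,\ldots,x_k\}$, so $\fa_x \subseteq I_Z^2$. Our assignments thus define surjections on all fibres, by Lemma \ref{lemma:plucker} when $j = 3,4$. A local relation among the generators of $\pi^*J_j$ goes to a section of $V_j$ which vanishes at every point, and this section is zero because $T$ is reduced. We obtain surjections of sheaves, which agree on overlaps.

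These define a morphism $\phi : T \to \GG$, along which the universal quotients pull back to the $V_j$. It is injective on $T^\circ$, since $x$ and the first quotient determine $Z$. Hence $Y = \phi(T)$ has pure dimension and $\phi_*[T] = [Y]$.

For $(Z,x) \in T^\circ$, the quotients $\phi(Z,x)$ are given by restricting to $Z$ and differentiating along $T_ZS$ or $T_ZX^{[n]}$. These operations apply equally to holomorphic germs and commute with local symmetries. Since $S$ is invariant, so are $\phi(T^\circ)$ and its closure $Y$. The projection formula applied to \eqref{eq:onT} gives the lemma.
\end{proof}

\subsection{Reduction to Euler characteristics}
The next lemma is proved in Section \ref{section:lemmaproof}.

\begin{nlemma}
\label{key}
If $A$ is an invariant subsheaf of a jet sheaf on $X^k$, then $\chi(A) \in \cU_k$.
\end{nlemma}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{surfacethm}]
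Take $Y \subseteq \GG$ as in Lemma \ref{lemma:grass}, of dimension $e$, and now write $V_j$ for the universal quotients on $Y$. We must show that each monomial of weight $e$ in their Chern classes has degree in $\cU_k$.

Let $V$ be a tensor product of exterior powers of the $V_j$. We claim that $\chi(Y,V) \in \cU_k$. There is an equivariant surjection $\pi^*K \to V$, where $K$ is a tensor product of copies of the $J_j$. In the same way $\cO(1) = \bigotimes \det V_j$ is a quotient of $\pi^*H$, where $H = \bigotimes J_j^{\otimes v_j}$. By the Pl\"ucker and Segre embeddings, this quotient embeds $Y$ in $\PP(H) = \Proj \Sym H$.

For $t \gg 0$, the higher direct images of $V(t)$ vanish and the natural map
\begin{equation}
\label{eq:serre}
K \otimes H^{\otimes t} \to \pi_*V(t)
\end{equation}
is surjective. To see this, work over an affine open subset of $X^k$, and replace $K$ and $H$ by free modules surjecting onto them. Then $V$ is a quotient of a trivial bundle on a projective space, and Serre vanishing applies to $V$ and to the kernel.

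The map \eqref{eq:serre} is equivariant, and its source is a jet sheaf. Lemma \ref{key}, applied to the source and the kernel, gives $\chi(Y,V(t)) \in \cU_k$ for $t \gg 0$. By \eqref{eq:RR} this vector is polynomial in $t$, so its image in $\QQ^s/\cU_k$ vanishes for all $t$. Taking $t = 0$ proves the claim.

We pass to Chern classes by Grothendieck's $\gamma$-operations. Let $u_1,u_2,\ldots$ be the Chern roots of $V_j$, and let $\sigma_b$ be the $b$-th elementary symmetric polynomial. The class
\[
\sigma_b(\exp(u_1) - 1, \exp(u_2) - 1, \ldots) = c_b(V_j) + \text{terms of higher degree}
\]
is an integer combination of the classes $\sigma_h(\exp(u_1),\exp(u_2),\ldots) = \ch(\Lambda^hV_j)$ with $0 \le h \le b$. Multiply such identities, and note that classes of weight greater than $e$ vanish on $Y$. It follows that each Chern monomial of weight $e$ equals $\ch(\xi)$ for an integer combination $\xi$ of bundles $V$ as above. By \eqref{eq:RR} its degree is $\chi(Y,\xi)$, which lies in $\cU_k$.
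\end{proof}

\begin{remark}
Apart from the bound $m$, we used only that $P$ is constructible and invariant. The theorems therefore hold for any set of isomorphism classes which defines a constructible subset of $X^{[n]}$ for every $X$, geometric or not. The proof also applies to $\cma(P)$ for closed $P$, since this class is the sum of the $\cma(\ol S)$ in the decomposition $[P] = \sum [\ol S]$.
\end{remark}

\section{Proof of Lemma \ref{key}}
\label{section:lemmaproof}

\subsection{Invariant subschemes}
\begin{nlemma}
\label{lemma:diagonals}
Let $D \subseteq X^l$ be an invariant closed subscheme. For $M \gg 0$ the map
\[
\cO_D \to \bigoplus_\Delta \cO_D/I_\Delta^M\cO_D
\]
is injective, where $\Delta$ runs over all diagonals contained in $D$.
\end{nlemma}
\begin{proof}
The kernels $K_M$ are invariant and decrease with $M$, so their support is constant for $M \ge M_0$, say. Suppose that this support is not empty. It is a union of diagonals. Choose a maximal one $\Delta$, and a point $x \in \Delta$ near which the support equals $\Delta$. At $x$, some power $I_\Delta^c$ kills $K_{M_0}$. For $M \gg 0$, the Artin--Rees lemma then gives
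\[
K_M \subseteq K_{M_0} \cap I_\Delta^M\cO_D \subseteq I_\Delta^cK_{M_0} = 0
\]
on the stalks at $x$. This contradicts the choice of $M_0$.
\end{proof}

\subsection{Invariant subsheaves of tensor bundles}
Let $B \subset X^j$ be the set of tuples with a repeated entry; it is empty if $j = 1$.

\begin{nlemma}
\label{lemma:tensor}
Let $W$ be a tensor bundle on $X^j$.
\begin{enumerate}
\item[(i)] We have $\chi(W) \in \cU_j$.
\item[(ii)] Every invariant subsheaf $A \subseteq W$ lies in a tensor subbundle $W' \subseteq W$ such that $W'/A$ is supported on $B$.
\end{enumerate}
\end{nlemma}
\begin{proof}
(i) By complete reducibility, $W$ is a direct sum of bundles $W_1 \boxtimes \cdots \boxtimes W_j$, where each $W_a$ is a tensor bundle on $X$. By the splitting principle, $\ch(W_a)$ is a rational polynomial in the Chern classes of $T_X$ and $E$, determined by the representation. Hirzebruch's formula gives $\chi(W_a) \in \cU_1$, and the K\"unneth formula gives the claim.

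(ii) The sheaf $W/A$ is locally free at some point outside $B$, hence at every such point by $(*)$. So $A$ is a subbundle outside $B$. Fix $x \notin B$ and frames at its entries. These identify the fibre of $W$ at $x$ with the representation defining $W$. By $(*)$, every element of $(\GL_d \times \GL_r)^j$ is induced by a local symmetry fixing $x$. The fibre of $A$ at $x$ is therefore a subrepresentation. Let $W' \subseteq W$ be the associated tensor bundle.

The invariant subbundles $A$ and $W'$ of $W|_{X^j \setminus B}$ have the same fibre at $x$, so they are equal by $(*)$. The map $A \to W/W'$ thus vanishes on a dense open set. Its target is locally free, so it vanishes everywhere.
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Lemma \ref{key}]
Call an equivariant sheaf on a power of $X$ \emph{$m$-good} if $\chi(A) \in \cU_m$ for each of its invariant subsheaves $A$. In an equivariant exact sequence
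\[
0 \to \cF' \to \cF \to \cF'' \to 0,
\]
the sheaf $\cF$ is $m$-good if and only if $\cF'$ and $\cF''$ are. This follows from additivity of $\chi$, by taking preimages of subsheaves of $\cF''$ in one direction, and intersections with $\cF'$ and images in $\cF''$ in the other.

We prove by induction on $m \ge 0$ that \emph{every jet sheaf $p_*(W|_D)$ with $\dim D \le md$ is $m$-good}, on whichever power of $X$ it lives. The lemma follows, since $\dim D \le kd$ for a jet sheaf on $X^k$. If $m = 0$, then $D$ is empty, because diagonals have positive dimension. Let $m \ge 1$.

First, a tensor bundle $W$ on $X^j$ with $j \le m$ is $m$-good. Given an invariant $A \subseteq W$, take $W'$ as in Lemma \ref{lemma:tensor} (ii). For large $M$, the sheaf $W'/A$ is an equivariant quotient of $W'/I_B^MW'$. The latter is a jet sheaf, with $p$ the identity, and $\dim B \le (m-1)d$. The induction hypothesis and Lemma \ref{lemma:tensor} (i) give
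\[
\chi(A) = \chi(W') - \chi(W'/A) \in \cU_m.
\]

Now let $p_*(W|_D)$ be a jet sheaf on $X^k$ with $\dim D \le md$. The functor $p_*$ is exact on sheaves whose support lies in that of $D$. Tensoring Lemma \ref{lemma:diagonals} with $W$ therefore shows that $p_*(W|_D)$ is an equivariant subquotient of
\[
\bigoplus_{\Delta \subseteq D} p_*(W/I_\Delta^MW).
\]
Powers of $I_\Delta$ give an invariant filtration of the summand for $\Delta$, with graded pieces
\[
p_*\bigl(W|_\Delta \otimes \Sym^b(I_\Delta/I_\Delta^2)\bigr), \qquad 0 \le b < M.
\]
The sheaf in brackets is a tensor bundle on $\Delta = X^j$, where $j \le m$, so it is $m$-good. By the condition on the points of $D$, the map $p$ embeds $\Delta$ as a diagonal of $X^k$, and the preimage of $X_i^k$ is $X_i^j$. So $p_*$ matches invariant subsheaves and preserves $\chi$. The graded pieces are thus $m$-good, and hence so is $p_*(W|_D)$.
\end{proof}

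\end{document}
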